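\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\newtheorem{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Large deviations for communities]{Large Deviations for Strongly Interacting Communities with Fractional Preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a community of $N$ individuals, each driven by its own fractional Brownian motion. The distribution of the population enters both the drift and the vector fields along which the noise acts.

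We prove that the empirical measure of the trajectories satisfies a large deviation principle for every Hurst parameter $H>1/4$. This is the whole range in which the noise has a canonical rough path lift. The rate of a measure $\mu$ is its entropy relative to the law of one individual who lives in the environment generated by $\mu$. The noise must be non-degenerate in a fixed set of directions, and may be absent in the others.

The upper bound needs no non-degeneracy. An example shows that the full principle does.
\end{abstract}
\maketitle

\section{Introduction}

Take $N$ individuals in $\R^e$, started independently from a law $u_0$, and let their preferences $X^1,\dots,X^N$ be independent $d$-dimensional fractional Brownian motions with Hurst parameter $H$. Suppose that on the time interval $[0,1]$ they move according to
\begin{equation}\label{sys0}
dY^i_t=b(Y^i_t,\mu^N_t)\,dt+V(Y^i_t,\mu^N_t)\,d\mathbf X^i_t,\qquad \mu^N=\frac1N\sum_{j=1}^N\delta_{Y^j}.
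\end{equation}
For $H>1/4$ this is a rough differential equation (RDE). For $H\le1/4$ the canonical areas between different preferences do not exist \cite{CQ}. The interaction is called weak if $V$ does not depend on the measure, and strong otherwise.

Cass and Lyons \cite{CL} introduced communities with rough preferences and proved propagation of chaos for weak interactions. They ended by predicting a Sanov theorem in the manner of Dawson and G\"artner. Bailleul, Catellier and Delarue \cite{BCD1,BCD2} obtained well-posedness and propagation of chaos for strong interactions when $H>1/3$, and they list large deviations among the open problems in \cite{BCD2}. Delarue and Salkeld \cite{DS} have developed an algebraic framework aimed at rougher signals.

There is a natural guess for the answer. Given a law $\mu$ on paths, let $\Psi(\mu)$ be the law of the solution of the \emph{frozen} equation
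\[
dY_t=b(Y_t,\mu_t)\,dt+V(Y_t,\mu_t)\,d\mathbf X_t .
\]
The McKean--Vlasov laws are the fixed points of $\Psi$, and one hopes that
\begin{equation}\label{guess}
\PP(\mu^N\approx\mu)\approx\exp\big(-N\Ent(\mu\,|\,\Psi(\mu))\big),
\end{equation}
where $\Ent$ is relative entropy. For non-degenerate Brownian noise and weak interactions, results of this kind go back to Dawson and G\"artner \cite{DG}; see \cite{DFMS} for Brownian results in rough path topology. Budhiraja, Dupuis and Fischer \cite{BDF} treat It\^o equations with strong interactions, assuming uniqueness for a controlled limit equation, and Fischer \cite{Fi} puts their rate in the form (\ref{guess}). For additive noise, Brownian or not, Coghi, Deuschel, Friz and Maurelli \cite{CDFM} derive (\ref{guess}) from the contraction principle, following Tanaka \cite{Ta}. We know of no published result for multiplicative noise with $H\ne1/2$, even when the interaction is weak.

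Our main result, Theorem \ref{main}, is that (\ref{guess}) holds as a full large deviation principle for strong interactions and every $H\in(1/4,1)$. We make two assumptions:
\begin{enumerate}
\item The coefficients are bounded and smooth. They may depend nonlinearly on the measure.
\item The matrix $V$ maps onto a fixed subspace of $\R^e$, with a bounded right inverse.
\end{enumerate}
The second is used only for the lower bound. Theorem \ref{counter} shows that it cannot be omitted.

The main obstacle is integrability. The stability estimates of \cite{CL,BCD1} require exponential moments of the accumulated local variation of the preferences. Large deviations force us to consider all laws of finite entropy, and these may have only a few polynomial moments. A change of measure does not remove a strong interaction either, because the laws $\Psi(\mu)$ are typically mutually singular. There is also a difficulty with the statement itself. If $t\mapsto\mu_t$ is as rough as the individual trajectories, then for $H\le 1/2$ the frozen equation has no pathwise meaning without further data.

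The proof uses neither uniqueness nor stability for the McKean--Vlasov equation. We first bound the joint rough path of one preference and the mean field, uniformly in $N$, by an estimate which is \emph{linear} in the accumulated variations. We then show that under any law of entropy $O(N)$ the expected mean field has bounded $4/3$-variation. This is enough to pair it with the noise by Young integration, and it leads to the upper bound. For the lower bound we steer each individual towards an independent sample from $\mu$. Individuals with more energy are corrected more often, and the few with very large energy are abandoned. The cost of the corrections is negligible when $H>1/4$.

Section \ref{prelim} fixes the model and collects what we need about rough paths and fractional Brownian motion. Section \ref{finite} contains the estimates for finite communities. The large deviation principle is proved in Section \ref{ldp}, and Section \ref{example} gives the degenerate example.

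\section{Preliminaries on rough paths and fractional noise}\label{prelim}

Throughout, $H\in(1/4,1)$, and we fix exponents
\[
\gamma=H\wedge\tfrac12,\qquad r=\frac1{1-\gamma},\qquad \frac3{\gamma+1/2}<p<4,\qquad \frac43<q<\frac p{p-1}.
\]
Then $p>3$, $1/p<\gamma$ and $q<r\le2$.

\begin{notation}
We write $x_{s,t}=x_t-x_s$, $\|\cdot\|_{p;[s,t]}$ for $p$-variation (on $[0,1]$ if no interval is shown), and $|\cdot|_r$ for the $\ell^r$ norm of a sequence. Averages over the community are written $\av{a_j}_j=N^{-1}\sum_ja_j$; without a subscript, all indices are averaged. The space $\mathcal M$ of probability measures on $C([0,1],\R^e)$ carries the bounded Lipschitz metric, which induces weak convergence. Constants $C$ never depend on $N$.
\end{notation}

\subsection{The model and the frozen equation}

\begin{condition}\label{smooth}
$E$ is a Banach space and $\iota:\R^e\to E$ is of class $C^5_b$. The map $F=(b,V):\R^e\times E\to L(\R^{1+d},\R^e)$ is of class $C^5$. It is bounded, together with its derivatives, on $\R^e\times B$ for every bounded $B\subset E$.
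\end{condition}

This condition is always in force. For $\mu\in\mathcal M$ let $m^\mu_t=\int\iota(y_t)\,\mu(dy)$. The map $\mu\mapsto m^\mu$ is Lipschitz for the supremum norm. We read (\ref{sys0}) as
\begin{equation}\label{sys}
dY^i_t=F(Y^i_t,m^N_t)\,d\mathbf X^i_t,\qquad m^N_t=\av{\iota(Y^j_t)},
\end{equation}
an RDE in $\R^{Ne}$ driven by the canonical lift of $(t,X^1,\dots,X^N)$. Here $\mathbf X^i$ is the lift of $(t,X^i)$. The pairs $(Y_0^i,X^i)$ are independent with law $P$, the product of $u_0$ and the law of fractional Brownian motion. The choice $E=C^6_b(\R^e)^*$, $\iota(y)=\delta_y$ covers all pairwise interactions $\int F_0(y,y')\mu_t(dy')$ with $F_0\in C_b^\infty$, and smooth functions of such integrals. Replacing $E$ by the closed span of $\iota(\R^e)$, we take $E$ separable. All $E$-valued paths below stay in a fixed ball.

The components of a rough path $\mathbf z$ are indexed by words $\mathsf w$ of length at most three. An $E$-valued coordinate counts as one letter, and tensor products carry the projective norm. We put $\|\mathbf z_{s,t}\|=\max_{\mathsf w}|\mathbf z^{\mathsf w}_{s,t}|^{1/|\mathsf w|}$. The following facts are standard, and hold in Banach spaces \cite{LQ,BGLY,BG}; see also \cite[Chapters 9, 10]{FV}.

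\begin{itemize}
\item[(R1)] An RDE $d\zeta=f(\zeta)d\mathbf z$, with $f$ of class Lip-$4$ and $\mathbf z$ a geometric $p$-rough path, has a unique solution. The solution is uniformly continuous in $\mathbf z$ on sets bounded in $p$-variation. If $\rho=\|\mathbf z\|_{p;[s,t]}\le R$, then the joint lift of $(z,\zeta)$ has $p$-variation at most $C\rho$ on $[s,t]$, and $\zeta_{s,t}$ differs from its Euler polynomial of order $k\le3$ by at most $C\rho^{k+1}$. Here $C$ depends on $p$, $R$ and the norm of $f$.
\item[(R2)] A geometric $p$-rough path $\mathbf x$ and a continuous path $h$ of finite $q$-variation have a joint lift given by Young integration. It is uniformly continuous on bounded sets. A word with $k$ letters from $x$ and $l$ from $h$ is bounded by $C\|\mathbf x\|_{p;[s,t]}^k\|h\|_{q;[s,t]}^l$.
\end{itemize}

We apply (R1) to equations $dy=F(y,n)dx$ by regarding $n$ as a coordinate of both the driver and the solution. Only the values of $F$ over a bounded subset of $E$ are involved. If $\|n\|_{4/3}<\infty$, then (R2) supplies the joint lift, and we denote the solution by $\Theta(n,y_0,\mathbf x)$.

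\begin{definition}
If $\|m^\mu\|_{4/3}<\infty$, let $\Psi(\mu)$ be the law of $\Theta(m^\mu,Y_0,\mathbf X)$ under $P$, and put
\[
I(\mu)=\Ent(\mu\,|\,\Psi(\mu)).
\]
For all other $\mu\in\mathcal M$ put $I(\mu)=\infty$.
\end{definition}

Let $\mathcal E(y,m,\mathbf x_{s,t})$ be the Euler polynomial of order three, at the point $y$, of the autonomous vector fields $F(\cdot,m)$.

\begin{lemma}\label{euler}
Let $\|n\|_{4/3}\le L$ and $y=\Theta(n,y_0,\mathbf x)$. If $\rho=\|\mathbf x\|_{p;[s,t]}\le1$ and $z=\|n\|_{q;[s,t]}$, then
\[
|y_{s,t}-\mathcal E(y_s,n_s,\mathbf x_{s,t})|\le C_L\,\rho(\rho^3+z).
\]
\end{lemma}

\begin{proof}
Consider the Euler polynomial of $y$ for the driver $(x,n)$. Each of its terms which is not in $\mathcal E$ contains both a letter from $x$ and the letter $n$, so it is $O(\rho z)$ by (R2). If $z\le\rho$, the remainder is $O(\rho^4)$. If $z>\rho>0$, let $\theta=\rho/z$. Then $y/\theta$ solves the equation with coefficient $F(\theta\,\cdot,\cdot)$ driven by $(x/\theta,n)$, and its remainder is $O(z^4)$. The remainder for $y$ is therefore $O(\rho z^3)$.
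\end{proof}

\subsection{Fractional Brownian motion}

Let $W$ be a fractional Brownian motion with independent components. Its lift $\mathbf W$ is the limit of the dyadic piecewise linear approximations. For $1/p\le\alpha<H$,
\begin{equation}\label{K}
\|\mathbf W\|_{p;[s,t]}\le K|t-s|^\alpha,
\end{equation}
where $K$ has all moments. For $h$ in the Cameron--Martin space $\mathcal H$, the lift of $W+h$ is the one given by (R2). See \cite{CQ} and \cite[Chapter 15]{FV}. The first part of the next lemma is the variation embedding of \cite{FVe}.

\begin{lemma}\label{CM}
Divide $[0,1]$ into intervals $J_l$ of length $\sigma$.
\begin{enumerate}
\item[(i)] Let $h\in\mathcal H$, $\hat h_t=(t,h_t)$ and $a\ge1+\|h\|_{\mathcal H}$. Then
\[
\|\hat h\|_{p/3;[s,t]}\le Ca|t-s|^H,\qquad \sum\nolimits_l\|\hat h\|^2_{p/3;J_l}\le Ca^2\sigma^{2\gamma}.
\]
\item[(ii)] If $g_0=0$ and $g$ is linear on each $J_l$ with increment $\Delta_l$, then $\|g\|_{\mathcal H}\le C\sigma^{-H}|\Delta|_r$.
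\end{enumerate}
\end{lemma}

\begin{proof}
By the spectral representation, $\|h\|_{\mathcal H}$ is a constant times the least $\dot W^{H-1/2,2}(\R)$ norm of $h'$ over all extensions of $h$ to $\R$.

For $H<1/2$, Morrey's inequality gives
\[
|h_{s,t}|^2\le C|t-s|^{2H}\iint_{[s,t]^2}\frac{|h_{u,u'}|^2}{|u-u'|^{2+2H}}\,du\,du'.
\]
The double integral is superadditive and at most $C\|h\|^2_{\mathcal H}$. By H\"older's inequality the same bound holds for $\|h\|^2_{1/(H+1/2);[s,t]}$, and (i) follows. For $H\ge1/2$ use instead that $h'\in L^{1/(1-H)}\subset L^2$, by Sobolev's inequality.

For $H\le1/2$, (ii) is the embedding $L^r\subset\dot W^{H-1/2,2}$. For $H>1/2$,
\[
\|g\|_{\mathcal H}^2\le C\sigma^{-2H}\int_\R|\xi|^{2H-3}\sin^2(\xi/2)\Big|\sum\nolimits_l\Delta_le^{il\xi}\Big|^2d\xi .
\]
The weight has bounded $2\pi$-periodisation, so Parseval's identity applies.
\end{proof}

Write $W_t=\int_0^tK_H(t,u)\,dB_u$ in Volterra form \cite{DU}, where $B$ is a Brownian motion for a filtration $(\mathcal F_t)$.

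\begin{lemma}\label{predict}
For $u\le s<t$ and $k<\infty$,
\begin{align*}
\big\|\E[W_{s,t}|\mathcal F_u]\big\|_{L^k}&\le C(t-s)(t-u)^{H-1},\\
\Big\|\E\Big[\int_s^tW_{u,\cdot}\otimes dW\Big|\mathcal F_u\Big]\Big\|_{L^k}&\le C(t-s)(t-u)^{2H-1}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\bar W_t=\E[W_{u,t}|\mathcal F_u]$. This process is Gaussian, and $\|\bar W_t\|_{L^k}\le C(t-u)^H$. Since $\partial_tK_H(t,u')=c_H(t/u')^{H-1/2}(t-u')^{H-3/2}$, we also have $\|\bar W_t'\|_{L^k}\le C(t-u)^{H-1}$. This gives the first bound.

By conditional independence, an off-diagonal entry of the second conditional expectation is the corresponding entry of $\int_s^t\bar W\otimes d\bar W$. A diagonal entry is half the increment over $[s,t]$ of $\bar W_t^2-\E\bar W_t^2+(t-u)^{2H}$, taken in one component. In both cases the derivative in $t$ is $O((t-u)^{2H-1})$ in $L^k$.
\end{proof}

We shall need a smooth approximation of $W$ which can be lifted \emph{jointly} with $W$, in the spirit of the good sequences of \cite{CFV}.

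\begin{lemma}\label{split}
There is $\kappa>0$ such that, for each $\epsilon\in(0,1)$, we can write $W=U+\epsilon^\kappa\tilde U$ on an extension of the probability space, where $U$ is smooth. The piecewise linear approximations of $(U,\tilde U)$ converge to a lift whose $p$-variation has all its moments bounded uniformly in $\epsilon$.
\end{lemma}

\begin{proof}
Take $H'\in(1/p,\gamma)$ and $\kappa=H-H'$. Put
\[
S(t)=(t^2+\epsilon^2)^H-\epsilon^{2H},\qquad \tilde S(t)=\epsilon^{-2\kappa}\big(|t|^{2H}-S(t)\big).
\]
The formula $x^H=c\int_0^\infty(1-e^{-\lambda x})\lambda^{-1-H}d\lambda$ shows that both are positive mixtures of the functions $1-e^{-\lambda t^2}$. They are therefore the variance functions of Gaussian processes $U,\tilde U$ with stationary increments. We take these independent, with independent components. Then $U$ is smooth and $U+\epsilon^\kappa\tilde U$ has the law of $W$.

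Treating $|t|\le\epsilon$ and $\epsilon<|t|\le1$ separately, we find $|S^{(k)}(t)|+|\tilde S^{(k)}(t)|\le C|t|^{2H'-k}$ for $k=1,2$. Since $2H'<1$, for any component $Z$ of $(U,\tilde U)$ the function $u\mapsto\E[Z_{s,t}Z_u]$ has total variation at most $C|t-s|^{2H'}$. As in \cite{FGGR}, the covariance of $Z$ then has bounded two-dimensional $1/(2H')$-variation. Since $1/H'<p<4$, the conclusion follows from \cite[Theorems 15.33 and 15.42]{FV}.
\end{proof}

Finally we recall F\"ollmer's representation of entropy \cite{Fo,Le}, transported by the Volterra map. Call $(Y^i_0,W^i+h^i)_{i\le N}$ an \emph{adapted shift} if $(W^1,\dots,W^N)$ is as above, the $Y_0^i$ are $\mathcal F_0$-measurable, and the $h^i\in\mathcal H$ are adapted. Its law $\QQ$ satisfies
\begin{equation}\label{follmer}
\Ent(\QQ|P^{\otimes N})\le\Ent\big(\operatorname{Law}(Y_0)|u_0^{\otimes N}\big)+\tfrac12\sum\nolimits_i\E\|h^i\|_{\mathcal H}^2 .
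\end{equation}
Every law of finite entropy is that of an adapted shift for which equality holds. We also use the elementary inequality
\begin{equation}\label{entineq}
\QQ(A)\log\big(1/P^{\otimes N}(A)\big)\le\Ent(\QQ|P^{\otimes N})+\log2 .
\end{equation}

\section{Strongly interacting communities}\label{finite}

\subsection{A linear estimate}

We use a variant of the accumulated local variation of \cite{CLL}. For a rough path $\mathbf z$ let
\[
[\mathbf z](s,t)=\sup_{(t_k)}\sum\nolimits_k1\wedge\|\mathbf z_{t_k,t_{k+1}}\|^p,
\]
the supremum being over partitions of $[s,t]$. This function is superadditive. It is at most $\|\mathbf z\|^p_{p;[s,t]}$, with equality if $[\mathbf z](s,t)<1$. The interval $[s,t]$ can be cut into at most $1+4[\mathbf z](s,t)$ pieces on which $[\mathbf z]\le1/2$. Indeed, in such a partition with the fewest pieces, $[\mathbf z]>1/2$ on the union of any two neighbours. In particular $\|\mathbf z\|_p\le C(1+[\mathbf z](0,1))$.

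Let $(x^1,\dots,x^N)$ be lifted to a geometric $p$-rough path, and let
\[
dy^i=F(y^i,m)\,d\mathbf x^i,\qquad m=\av{\iota(y^j)}.
\]
Given $\theta\in(0,1]$ and a set $J$ of at most three indices, let $\mathbf z^J$ be the lift of $((x^j/\theta)_{j\in J},m)$ provided by this RDE. Put $v_J=[\mathbf z^J]$, and let $\omega_J$ be the same quantity with the coordinate $m$ omitted.

\begin{proposition}\label{linear}
There are $\theta$ and $C$, depending only on $p$, the dimensions and the bounds in Condition \ref{smooth}, such that on every interval
\begin{equation}\label{lin}
\av{v_{ij}}_j\le C\av{\omega_{ijl}}_{j,l}+C\av{\omega_{kjl}}_{k,j,l}.
\end{equation}
Moreover, if $v_i(s,t)\le1/2$, then
\begin{equation}\label{long}
\Big|\int_s^t\iota(y^j)_{s,\cdot}\otimes dx^i\Big|\le C\big(1+v_{ij}(s,t)\big).
\end{equation}
\end{proposition}

\begin{proof}
Until $\theta$ is chosen, constants do not depend on it. Put $\zeta^l=\iota(y^l)/\theta$, so that $m=\theta\av{\zeta^l}$ and
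\[
dy^l=\theta F(y^l,m)\,d(x^l/\theta),\qquad d\zeta^l=D\iota(y^l)F(y^l,m)\,d(x^l/\theta).
\]
These vector fields are bounded in Lip-$4$ uniformly in $\theta$. By (R1), on an interval where $v_{ijl}\le1/2$, the joint lift of $(z^{ijl},\zeta^l)$ has $p$-variation at most $Cv_{ijl}^{1/p}$.

Fix $i,j$, and suppose first that $\|\mathbf z^{ij}\|\le1$ on all subintervals of $[s,t]$. Let $\mathsf w$ be a word of $\mathbf z^{ij}$ which contains $m$. Let $B^l$ be the iterated integral obtained on replacing one chosen occurrence of $m$ by $\zeta^l$. By multilinearity, $(\mathbf z^{ij})^{\mathsf w}=\theta\av{B^l}_l$. We claim that
\begin{equation}\label{B}
|B^l_{s,t}|\le C\big(v_{ijl}^{|\mathsf w|/p}+v_{ijl}\big)(s,t).
\end{equation}
This is already known if $v_{ijl}(s,t)\le1/2$. Otherwise cut $[s,t]$ into at most $6v_{ijl}(s,t)$ pieces on which $v_{ijl}\le1/2$. Expand $B^l_{s,t}$ by Chen's identity, according to the piece in which $\zeta^l$ is integrated. The factors to the left and right of that piece are components of $\mathbf z^{ij}$, and are bounded by $1$. Each piece thus contributes at most $C$, which proves (\ref{B}). The same argument gives (\ref{long}).

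Let $\bar v=\av{v_{ijl}}_l$. Jensen's inequality gives $|(\mathbf z^{ij}_{s,t})^{\mathsf w}|\le C\theta(\bar v^{|\mathsf w|/p}+\bar v)$. The left side is at most $1$, so its power $p/|\mathsf w|$ is at most $C\theta\bar v$. Including the words without $m$, we obtain
\[
1\wedge\|\mathbf z^{ij}_{s,t}\|^p\le\omega_{ij}(s,t)+C\theta\av{v_{ijl}(s,t)}_l .
\]
This remains true without our supposition. If the supposition fails, then by continuity there is a subinterval on which it holds and on which $\|\mathbf z^{ij}\|=1$, so the right side is at least $1$.

A word containing $m$ involves at most two individuals, whence $v_{ijl}\le\omega_{ijl}+v_{ij}+v_{il}+v_{jl}$. By superadditivity,
\[
v_{ij}\le\omega_{ij}+C\theta\av{\omega_{ijl}+v_{ij}+v_{il}+v_{jl}}_l .
\]
All terms are finite. Choose $\theta$ with $C\theta\le1/6$. Averaging over $i$ and $j$ gives $\av{v_{ij}}\le3\av{\omega_{ijl}}$. Averaging over $j$ alone then gives (\ref{lin}).
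\end{proof}

\subsection{Regularity of the mean field}

\begin{notation}
$\mathcal Q_N(c)$ is the set of laws $\QQ$ of $(Y_0^i,X^i)_{i\le N}$ with $\Ent(\QQ|P^{\otimes N})\le cN$. We write $\mathcal K_c$ for the closure in $\mathcal M$ of $\{\E_\QQ\mu^N:N\ge1,\ \QQ\in\mathcal Q_N(c)\}$. Finally, $\mathcal R_L$ is the set of $E$-valued paths with $\|n\|_{4/3}\le L$ and $|n_{s,t}|\le L|t-s|^{1/16}$.
\end{notation}

The next proof conditions on the past at a sequence of dyadic distances. The device is related to stochastic sewing with shifts \cite{Le2,MP}.

\begin{proposition}\label{regular}
The set $\mathcal K_c$ is compact, and there is $L=L(c)$ such that $m^\nu\in\mathcal R_L$ for all $\nu\in\mathcal K_c$.
\end{proposition}

\begin{proof}
Realise $\QQ\in\mathcal Q_N(c)$ as an adapted shift $X^i=W^i+h^i$ with $\E\av{\|h^i\|^2_{\mathcal H}}\le2c$. Apply Proposition \ref{linear} to $x^i=(t,X^i)$. With $W^{ij}=(W^i,W^j)$, define the superadditive functions
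\[
\xi_{ij}=v_{ij}+\|\mathbf W^{ij}\|_p^p+\|\hat h^i\|_{p/3}^{p/3}+\|\hat h^j\|_{p/3}^{p/3},\qquad\xi_i=\av{\xi_{ij}}_j .
\]
By (R2) and the inequality $1\wedge x^p\le x^{p/3}$,
\begin{equation}\label{omega}
\omega_J\le C\|\mathbf W^J\|_p^p+C\sum\nolimits_{j\in J}\|\hat h^j\|^{p/3}_{p/3}.
\end{equation}
Since $p/3<2$, we deduce from (\ref{lin}), (\ref{K}) and Lemma \ref{CM} that $\xi_i(s,t)\le\Lambda_i|t-s|^{1/4}$ with $\E\av{\Lambda_i}\le C$.

By (R1), $|Y^i_{s,t}|\le C\xi_i^{1/p}$ when $\xi_i\le1/2$. The average of the laws of the $Y_0^i$ has entropy at most $c$ relative to $u_0$. So the measures $\E_\QQ\mu^N$ form a tight family, and $\mathcal K_c$ is compact. As $\mathcal R_L$ is closed under uniform convergence, it remains to show that $n=\E m^N$ lies in $\mathcal R_L$. The H\"older bound follows from $|m^N_{s,t}|\le C\xi_i^{1/p}$.

\emph{Local expansions.} Let $\Phi(y,m)=D\iota(y)V(y,m)$ and $\Phi^i_t=\Phi(Y^i_t,m^N_t)$. Define bounded adapted linear maps on $\R^d\times\R^d$ by
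\[
G^{ij}_t(x,x')=(D_y\Phi\,V)(Y^i_t,m^N_t)\,x+D_m\Phi(Y^i_t,m_t^N)\,\Phi^j_t\,x'.
\]
We claim that on every interval $[s,t]$
\begin{gather}
|G^{ij}_{s,t}|\le C\xi_{ij}^{1/p},\qquad\big|\Phi^i_{s,t}-\av{G_s^{ij}W^{ij}_{s,t}}_j\big|\le C\xi_i^{2/p},\label{e1}\\
\Big|\iota(Y^i)_{s,t}-\Phi^i_sW^i_{s,t}-\Big\langle G^{ij}_s\int_s^tW^{ij}_{s,\cdot}\otimes dW^i\Big\rangle_j\Big|\le C\xi_i^{3/p}.\label{e2}
\end{gather}
Each bound follows from the boundedness of $\iota,\Phi,G$ if the control on its right exceeds $1/2$. Otherwise we use (R1), noting that every term which contains $\hat h$ is $O(\xi^{3/p})$. The first bound is then immediate.

In the same way, $|\iota(Y^j)_{s,t}-\Phi^j_sW^j_{s,t}|\le C\xi_{ij}^{2/p}$ on all intervals. Averaging gives $m^N_{s,t}=\av{\Phi^j_sW^j_{s,t}}+O(\xi_i^{2/p})$, and Taylor's formula yields the second bound.

For (\ref{e2}), the only term in the second order Euler polynomial which remains to be treated is $D_m\Phi$ applied to
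\[
\int_s^tm^N_{s,\cdot}\otimes dX^i=\Big\langle\int_s^t\iota(Y^j)_{s,\cdot}\otimes dX^i\Big\rangle_j .
\]
Compare the $j$th integral with $\Phi^j_s\int_s^tW^j_{s,\cdot}\otimes dW^i$. The difference is $O(\xi_{ij}^{3/p})$ by (R1) if $\xi_{ij}\le1/2$, and $O(\xi_{ij})$ by (\ref{long}) otherwise. Its average is $O(\xi_i^{3/p}+\xi_i)$, as required.

\emph{Moving the base point.} Fix $s<t$ and put $\tau=t-s$. For $u\le s$ let
\[
\Pi^i_u=\Phi^i_uW^i_{s,t}+\Big\langle G^{ij}_u\int_s^tW^{ij}_{u,\cdot}\otimes dW^i\Big\rangle_j .
\]
If $u'\le u$, then
\begin{equation}\label{tele}
\Pi^i_u-\Pi^i_{u'}=\big(\Phi^i_{u',u}-\av{G^{ij}_{u'}W^{ij}_{u',u}}_j\big)W^i_{s,t}+\Big\langle G^{ij}_{u',u}\int_s^tW^{ij}_{u,\cdot}\otimes dW^i\Big\rangle_j .
\end{equation}
The two coefficients are $\mathcal F_u$-measurable. Define
\[
w(s,t)=\E\av{\xi_i(s,t)}+(t-s)+(t^{2H}-s^{2H}).
\]
This function is superadditive, and $w(0,1)\le C$. Condition (\ref{tele}) on $\mathcal F_u$, and use (\ref{e1}), Lemma \ref{predict} and H\"older's inequality. Since $(t-u)^H\le w(u',t)^{1/p}$, we get
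\[
\big|\E\av{\Pi^i_u-\Pi^i_{u'}}\big|\le C\frac{\tau}{t-u}\,w(u',t)^{3/p}.
\]
Also $|\E\Pi_0^i|\le C(t^{2H}-s^{2H})$, because $W$ is independent of $\mathcal F_0$. Now telescope along $u_l=(t-2^l\tau)_+$, starting from $u_0=s$. Together with (\ref{e2}) this gives
\[
|n_{s,t}|\le C\sum\nolimits_{l\ge0}2^{-l}w(u_{l+1},t)^{3/p}.
\]

Let $[s,t]$ run over the dyadic intervals $J$ of length $\tau$. The intervals $[u_{l+1},t]$ fall into at most $2^{l+1}$ non-overlapping families. By Minkowski's inequality, and because $p>3$,
\[
\Big(\sum\nolimits_J|n_J|^{p/3}\Big)^{3/p}\le C\sum\nolimits_l2^{-l}2^{3l/p}\le C .
\]
Combining this with the H\"older bound gives $\sum_J|n_J|^{4/3}\le C\tau^{(4-p)/48}$. Up to its endpoints, every interval is a union of dyadic intervals with at most two of each length. Hence $\|n\|_{4/3}\le2\sum_\tau(\sum_J|n_J|^{4/3})^{3/4}\le C$.
\end{proof}

\subsection{Decoupling}

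The random path $m^N$ is as rough as the noise. We now show that, if it is uniformly close to a regular path, then most individuals move as though they saw that path. In particular, no correction from the areas between individuals survives in the limit.

\begin{proposition}\label{decouple}
Given $c,L,\eta>0$, there is $\delta>0$ with the following property, for all $N$ and $\QQ\in\mathcal Q_N(c)$. With $\QQ$-probability at least $1-\eta$, all but $\eta N$ of the indices $i$ satisfy
\[
\|Y^i-\Theta(n,Y^i_0,\mathbf X^i)\|_\infty\le\eta\quad\text{for every $n$ with }\|n\|_{4/3}\le L,\ \|n-m^N\|_\infty\le\delta .
\]
\end{proposition}

\begin{proof}
Choose $i$ uniformly at random. By Markov's inequality it suffices to show that the assertion fails for $i$ with probability at most $\eta^2$.

Write $X^j=W^j+h^j$ as before, and split $W^j=U^j+\epsilon^\kappa\tilde U^j$ by Lemma \ref{split}. We may regard (\ref{sys}) as a community driven by $x^j=(t,h^j,U^j,\tilde U^j)$, with coefficient $(b,V,V,\epsilon^\kappa V)$. Proposition \ref{linear} and the analogue of (\ref{omega}) hold with constants independent of $\epsilon$. So there is $R$, independent of $N$, $\QQ$ and $\epsilon$, such that outside an event of probability $\eta^2/2$ we have $\|h^i\|_{\mathcal H}\le R$ and the joint lift of $(x^i,m^N)$ has $p$-variation at most $R$.

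Let $k=(t,h^i+U^i)$. The lifts of $(t,X^i,m^N)$ and $(k,m^N)$ are linear images of this joint lift, and they differ by at most $C_R\epsilon^\kappa$. Let $y(m)$ solve the Young equation $dy=F(y,m)\,dk$ with $y_0=Y^i_0$. Piecewise linear approximation shows that $y(m^N)$ is the RDE solution driven by $(k,m^N)$, and that $y(n)=\Theta(n,Y_0^i,\mathbf k)$. By (R1) and (R2) we can fix $\epsilon$, depending only on $R,L,\eta$, so that
\[
\|Y^i-y(m^N)\|_\infty\le\eta/3,\qquad\|y(n)-\Theta(n,Y^i_0,\mathbf X^i)\|_\infty\le\eta/3 .
\]

With $\epsilon$ fixed, there is $R'$ such that $\|k\|_{p/3}\le R'$ outside a further event of probability $\eta^2/2$. Both $m^N$ and $n$ have $p$-variation at most $R+L$. By interpolation, $m^N-n$ is small in $4$-variation when $\delta$ is small. Since $1/4+3/p>1$, the continuity of Young equations gives $\|y(m^N)-y(n)\|_\infty\le\eta/3$ for some $\delta$ depending only on $R,R',L,\eta$.
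\end{proof}

\section{A large deviation theorem}\label{ldp}

\subsection{The upper bound}

Define the lower semicontinuous function
\[
I_*(\mu)=-\lim_{\delta\to0}\limsup_{N\to\infty}\frac1N\log\PP\big(\operatorname{dist}(\mu^N,\mu)<\delta\big).
\]

\begin{theorem}\label{upper}
Let $H\in(1/4,1)$ and assume Condition \ref{smooth}. Then $I\le I_*$ and $\{I_*<c\}\subset\mathcal K_c$. For every closed $A\subset\mathcal M$,
\[
\limsup_{N\to\infty}\frac1N\log\PP(\mu^N\in A)\le-\inf_AI_*\le-\inf_AI .
\]
\end{theorem}

\begin{proof}
Suppose that $I_*(\mu)<c$. Conditioning on slowly shrinking balls gives, along a subsequence, exchangeable laws $\QQ^N\in\mathcal Q_N(c)$ under which $\mu^N\to\mu$. Hence $\mu\in\mathcal K_c$, and $\Psi(\mu)$ is defined by Proposition \ref{regular}.

Let $\nu_N$ be the law of $\Theta(m^\mu,Y_0^1,\mathbf X^1)$ under $\QQ^N$. The law of $Y^1$ tends to $\mu$, so Proposition \ref{decouple} gives $\nu_N\to\mu$. By superadditivity of entropy, the law of $(Y_0^1,X^1)$ has entropy at most $c$ relative to $P$. Entropy decreases under measurable maps, so $\Ent(\nu_N|\Psi(\mu))\le c$. Lower semicontinuity gives $I(\mu)\le c$.

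Now suppose that $\PP(\mu^N\in A)\ge e^{-cN}$ along a subsequence, and condition on these events. The conditional means of $\mu^N$ lie in the compact set $\mathcal K_c$, so the conditional laws of $\mu^N$ are tight. Take $\mu$ in the support of a limit law. Then $\mu\in A$, and each ball around $\mu$ has conditional probability bounded below along a further subsequence. Thus $I_*(\mu)\le c$.
\end{proof}

\subsection{The full principle}

\begin{condition}\label{nondeg}
There is a subspace $S\subset\R^e$ such that $V(y,m)$ has range $S$ whenever $y\in\R^e$ and $m=\int\iota\,d\lambda$ for a probability measure $\lambda$. The pseudo-inverses $V^+(y,m):S\to\R^d$ are uniformly bounded.
\end{condition}

The case $S=\R^e$ is uniform ellipticity. Proper subspaces allow kinetic models with bounded velocities, in which the noise acts only on momenta. They also allow individuals to carry permanent traits, such as a personal volatility.

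\begin{theorem}\label{main}
Let $H\in(1/4,1)$, let $u_0$ be any probability measure on $\R^e$, and assume Conditions \ref{smooth} and \ref{nondeg}. Then $I$ has compact level sets, and for every Borel set $A\subset\mathcal M$
\[
-\inf_{A^\circ}I\le\liminf_{N\to\infty}\frac1N\log\PP(\mu^N\in A)\le\limsup_{N\to\infty}\frac1N\log\PP(\mu^N\in A)\le-\inf_{\bar A}I .
\]
\end{theorem}

\begin{proof}
It suffices to prove the lower bound. That bound implies $I_*\le I$, and the rest then follows from Theorem \ref{upper}. So fix $\mu$ with $I(\mu)<\infty$, an open set $O\ni\mu$ and $\vartheta\in(0,1/2)$.

Let $\varepsilon>0$ be sufficiently small, depending only on $H,p,q$, and put $\eta=\varepsilon/8$. Let $\tau$ be a small negative power of $2$. Constants may depend on $\mu$, $\vartheta$ and $\varepsilon$, but not on $\tau$ or $N$.

\emph{Step 1: the reference community.} Let $Q$ have density $\frac{d\mu}{d\Psi(\mu)}(\Theta(m^\mu,Y_0,\mathbf X))$ with respect to $P$. Then $\Ent(Q|P)=I(\mu)$, and $Y=\Theta(m^\mu,Y_0,\mathbf X)$ has law $\mu$ under $Q$. Realise $Q$ as an adapted shift $X=W+h$ with $\E\|h\|^2_{\mathcal H}<\infty$, and let $K$ be as in (\ref{K}) with $\alpha=H-\eta$.

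Lemma \ref{euler} gives $|m^\mu_{s,t}|\le C\E\|\mathbf X\|_{p;[s,t]}\le C|t-s|^\alpha$. Put $c=(I(\mu)+3)/\vartheta$. By Proposition \ref{regular} we can choose $L$ such that $m^\nu\in\mathcal R_L$ for all $\nu\in\mathcal K_c\cup\{\mu\}$.

Define the \emph{energy} $a=L_0\lceil(1+\|h\|_{\mathcal H})/L_0\rceil$. It is discrete and square integrable. The mean of the non-negative integer $a/L_0-1$ tends to zero as $L_0\to\infty$, so we can fix $L_0$ for which $a$ has Shannon entropy at most $\vartheta$. If $Q_a$ denotes the conditional law of $(Y_0,X)$ given $a$, then
\begin{equation}\label{reveal}
\E\Ent(Q_a|P)\le I(\mu)+\vartheta .
\end{equation}
Take $N$ independent copies of all these objects. We usually omit the index $i$.

\emph{Step 2: the feedback.} Let $\tilde Y$ solve (\ref{sys}) with the same initial points and with preferences $\tilde X=X+g$, where $g$ is defined recursively as follows. Write $\tilde\mu$ and $\tilde m$ for the empirical measure and mean field of $\tilde Y$. Let $D=\tilde Y-Y$, and let $\pi$ be the orthogonal projection onto $S$.

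If $a>\tau^{-1/2}$, put $g=0$. Otherwise let $\sigma$ be the largest power of $2$ with
\begin{equation}\label{sigma}
\sigma\le\tau,\qquad\sigma^\gamma a\le\tau^\varepsilon .
\end{equation}
Then $M=\tau/\sigma$ satisfies $M\le2\tau^{1-(1/2+\varepsilon)/\gamma}$. In particular $\sigma\ge\tau^3$. Since $\gamma>1/4$, we also have
\begin{equation}\label{quarter}
M^{1-2\gamma}\tau^{2\gamma}\le C\tau^{2-1/(2\gamma)-2\varepsilon}\le C\tau^{2\varepsilon}.
\end{equation}
Let $s_l=l\sigma$ and $J_l=[s_l,s_{l+1}]$. On $J_l$ let $g$ be linear with increment
\[
\Delta_l=-V^+(\tilde Y_{s_l},\tilde m_{s_l})\,\pi D_{s_l}\qquad\text{if }\ \big|(\pi D_{s_k})_{k\le l}\big|_r\le\tau^\eta\sigma^Ha .
\]
In this case we call the step \emph{active}. Otherwise let $\Delta_l=0$. By Lemma \ref{CM}(ii), we always have $\|g\|_{\mathcal H}\le C\tau^\eta a$.

Let $\QQ$ be the law of $(Y^i_0,\tilde X^i)_{i\le N}$. Conditionally on the energies, the $g^i$ are non-anticipating functionals of $(Y_0^j,X^j)_{j\le N}$. Represent $\bigotimes_iQ_{a_i}$ as an adapted shift with equality in (\ref{follmer}), and add $g$ to this shift. By (\ref{follmer}), (\ref{reveal}), the Cauchy--Schwarz inequality and convexity of entropy,
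\begin{equation}\label{cost}
\Ent(\QQ|P^{\otimes N})\le N\big(I(\mu)+\vartheta+C\tau^\eta\big)\le N\big(I(\mu)+2\vartheta\big).
\end{equation}

\emph{Step 3: a likely event.} By Theorem \ref{upper}, (\ref{entineq}) and (\ref{cost}), for every $\delta>0$ the probability that $\operatorname{dist}(\tilde\mu,\mathcal K_c)\ge\delta$ is at most $\vartheta$ for large $N$. Combine this with Proposition \ref{decouple} and the law of large numbers. For large $N$, the following hold with probability at least $1-2\vartheta$.
\begin{enumerate}
\item[(a)] There is $n\in\mathcal R_L$ with $\|n-\tilde m\|_\infty\le\tau^{10}$.
\item[(b)] The empirical measure of the $Y^i$ is within $\tau$ of $\mu$, and $\av{a^2+K^{1/\eta}}\le C$.
\item[(c)] All but $C\tau N$ individuals are \emph{good}, which means that
\[
a\le\tau^{-1/2},\qquad K\le\tau^{-\eta},\qquad\|\tilde Y-\Theta(n,Y_0,\tilde{\mathbf X})\|_\infty\le\tau^{10}.
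\]
\end{enumerate}
The next two steps are deterministic, and take place on this event.

\emph{Step 4: one step of a good individual.} Put
\[
\lambda=\sigma^{H-2\eta},\qquad x_l=\|\hat h\|_{p/3;J_l}+|\Delta_l|,\qquad z_l=\|n\|_{q;J_l}+\|m^\mu\|_{q;J_l}.
\]
The $p$-variations of $\mathbf X$ and $\tilde{\mathbf X}$ on $J_l$ are at most $\rho_l=C(\lambda+x_l)$. By Lemma \ref{CM}(i), the definition of $\Delta$ and (\ref{sigma}),
\begin{equation}\label{x}
|x|_\infty\le C\sigma^Ha,\qquad|x|_2\le C\sigma^\gamma a\le C\tau^\varepsilon,\qquad|\rho|_\infty\le1\wedge C\tau^{-6\eta}\sigma^Ha .
\end{equation}
Since $3H+\gamma>1$, we have
\[
|\rho^3|_r\le C\sigma^{3H+\gamma-1-6\eta}+C|x|_2^3\le C\tau^\varepsilon .
\]
Interpolation between the two bounds which define $\mathcal R_L$ gives
\[
|z|_r\le|z|_q\le C\sigma^{(1-4/(3q))/16}\le C\tau^\varepsilon .
\]

Apply Lemma \ref{euler} to $Y$ and to $\Theta(n,Y_0,\tilde{\mathbf X})$ on $[s_l,t]\subset J_l$. The Euler polynomial is $C\rho_l$-Lipschitz in $(y,m)$. Replacing $\mathbf X$ by $\tilde{\mathbf X}$ changes it by $Vg_{s_l,t}+O(\rho_l|\Delta_l|)$. On an active step we therefore have
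\begin{equation}\label{step}
\Big|D_{s_l,t}+\frac{t-s_l}\sigma\pi D_{s_l}\Big|\le R_l:=C\rho_l\big(|D_{s_l}|+|n_{s_l}-m^\mu_{s_l}|+\rho_l^3+z_l\big)+C\tau^{10}.
\end{equation}
In particular $|\pi D_{s_{l+1}}|\le R_l$, and $|\pi D_t|\le|\pi D_{s_l}|+R_l$ on $J_l$.

\emph{Step 5: good individuals stay on track.} Let $\mathsf d_l(T)$ be the supremum of $|\pi D|$ over $J_l\cap[0,T]$, or zero if this set is empty. We prove, by induction over the multiples $T$ of $\tau^3$, that
\begin{equation}\label{ind}
|\mathsf d(T)|_r\le\tau^\eta\sigma^Ha\qquad\text{for every good individual.}
\end{equation}
This is clear for $T=0$. Assume it at $T$. Then every step of a good individual with $s_l\le T$ is active. By (\ref{step}), $|\mathsf d(T+\tau^3)|_r\le2|R|_r$, where from now on sequences are restricted to these steps.

We first control the directions in which there is no feedback. As $(1-\pi)V=0$, and by (b) and (c),
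\begin{gather*}
|(1-\pi)D_t|\le C\int_0^t\big(|D_u|+|\tilde m_u-m_u^\mu|\big)du,\\
|\tilde m_u-m^\mu_u|\le C\big(\tau+\av{|D_u|1_{\rm good}}\big).
\end{gather*}
By (\ref{ind}), $\int_0^T|\pi D_u|du\le\sigma^{1/r}|\mathsf d(T)|_r\le\sigma a$. Apply Gronwall's lemma, first to the average over good individuals and then to each of them. For $t\le T$ this gives
\begin{equation}\label{perp}
|(1-\pi)D_t|\le C(\sigma a+\tau).
\end{equation}
Let $\beta_k$ be the supremum of $\tau+|n-m^\mu|$ over $[k\tau,(k+1)\tau]\cap[0,T]$. By Minkowski's inequality,
\[
|\beta|_r\le C\tau^{1-1/r}+C\av{|\mathsf d(T)|_r1_{\rm good}}\le C\tau^\gamma .
\]
Let $\bar\beta$ be the sequence $\beta$ with each entry repeated $M$ times. Then
\[
R_l\le C\rho_l\big(\mathsf d_l(T)+\sigma a+\rho_l^3+z_l\big)+C\lambda\bar\beta_l+Cx_l\bar\beta_l+C\tau^{10}.
\]
We show that each of these four terms has $\ell^r$ norm at most $C\tau^{\varepsilon-6\eta}\sigma^Ha$.

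In the first term, each sequence in the bracket has $\ell^r$ norm at most $C\tau^\varepsilon$; for the constant sequence the norm is at most $\sigma^{-1/r}\sigma a=\sigma^\gamma a$. Now use (\ref{x}).

For the second, $|\lambda\bar\beta|_r\le C\tau^{-6\eta}\sigma^HM^{1-\gamma}\tau^\gamma$. This is enough if $M=1$. If $M>1$, the maximality of $\sigma$ gives $1\le2a\tau^{\gamma-\varepsilon}M^{-\gamma}$. Multiply by this inequality and use (\ref{quarter}).

For the third, suppose that $H\le1/2$. H\"older's inequality with $1/r=1/2+(1/2-\gamma)$, followed by (\ref{quarter}), gives
\[
|x\bar\beta|_r\le|x|_2M^{1/2-\gamma}|\beta|_r\le C\sigma^Ha\,M^{1/2-\gamma}\tau^\gamma\le C\tau^\varepsilon\sigma^Ha .
\]
If $H>1/2$, then $r=2$ and $M\le2\tau^{-2\varepsilon}$, and we use $|x\bar\beta|_2\le|x|_\infty M^{1/2}|\beta|_2$.

The fourth term has norm at most $C\tau^7$, which suffices since $\sigma\ge\tau^3$.

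Altogether $2|R|_r\le C\tau^{2\eta}\sigma^Ha$. For small $\tau$ this closes the induction.

\emph{Step 6: conclusion.} By (\ref{ind}) and (\ref{perp}) with $T=1$, we have $\av{1\wedge\|D\|_\infty}\le C\tau^H$. With (b), this shows that $\tilde\mu\in O$ if $\tau$ is small. Thus $\QQ(\mu^N\in O)\ge1-2\vartheta$ for large $N$. By (\ref{entineq}) and (\ref{cost}),
\[
\liminf_{N\to\infty}\frac1N\log\PP(\mu^N\in O)\ge-\frac{I(\mu)+2\vartheta}{1-2\vartheta}.
\]
Let $\vartheta\to0$.
\end{proof}

\section{A degenerate community}\label{example}

Some condition on $V$ is needed even in the weakly interacting setting of \cite{CL}. In the following example the individuals detect whether $N$ belongs to a sparse sequence. A deviation of finite cost then amplifies this information to macroscopic size.

\begin{theorem}\label{counter}
Let $H\in(1/4,1)$, $e=4$ and $d=1$. There are a compactly supported $u_0$, a pairwise drift with $C_b^\infty$ kernel and a $C^\infty_b$ vector field $V$, independent of the measure, for which $(\mu^N)$ satisfies no large deviation principle at speed $N$.
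\end{theorem}

\begin{proof}
Choose a non-decreasing $f\in C^\infty_b$ with $f(z)=z$ on $[-2,2]$. Choose smooth functions $\psi,\chi,\phi$ with values in $[0,1]$ as follows. The function $\psi$ vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. The function $\chi$ is supported in $[-1,1]$, with $\chi(0)=1$. The function $\phi$ is supported in $(1,2)$ and equals $1$ on $[5/4,7/4]$. Put $\phi_k(\ell)=\phi(2^k\ell)$ for $k\ge1$. These have disjoint supports.

Let $N_k$ be powers of $8$ which increase sufficiently fast. The state is $(\ell,A,B,Z)$. The label $\ell$ is constant and uniformly distributed on $[0,1]$. The other coordinates start at zero and solve
\begin{align*}
dA^i&=\sum\nolimits_kN_k^{-k}\phi_k(\ell^i)\av{\chi(N_k^2(\ell^i-\ell^j))}_j\,dt,\\
dB^i&=\sum\nolimits_kN_k^{-k^2}\phi_k(\ell^i)\av{\phi_k(\ell^j)\psi(8N_k^{k+1}A^j)}\,dt,\\
dZ^i&=\big(\av{f(Z^j)}+\Sigma\big)dt+f(Z^i)\,dX^i,
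\end{align*}
where $\Sigma=\sum_kN_k^{-k^3}\av{\phi_k(\ell^j)\psi(2^{k+5}N_k^{k^2}B^j)}$. The series defining the kernels converge in every $C^n_b$. Also $Z^i\ge0$, since this holds for smooth drivers.

\emph{The sizes $N=N_k$.} With probability at least $1/2$, at least $2^{-k-2}N$ labels satisfy $\phi_k=1$. For these individuals the term $j=i$ gives $A^i_t\ge tN^{-k-1}$, and then $B^i_t\ge(t-\frac14)2^{-k-2}N^{-k^2}$. Hence $\Sigma\ge2^{-k-2}N^{-k^3}$ on $[\frac12,1]$.

Fix $\Lambda$ so large that the numbers $t_j=(2^j\Lambda)^{-1}\log(1+2^j\Lambda e^28^{j+1})$, $j\ge0$, have sum at most $1/4$. Put $\lambda_i=\Lambda(N/i)^{1/3}$, so that $\sum_i\lambda_i^2\le3\Lambda^2N$. By the Cameron--Martin formula and symmetry, the event
\[
\sup\nolimits_t|X^i_t-\lambda_it|\le1\quad\text{for all }i
\]
has probability at least $e^{-C_0N}$, where $C_0$ depends only on $H$ and $\Lambda$. It is independent of the labels.

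On this event, suppose that the drift of $Z^i$ is at least $\delta$ on $[s,1]$. Apply variation of constants from the last time in $[s,t]$ at which $Z^i\ge1$, or from $s$ if there is none. This gives
\[
Z^i_t\ge e^{-2}\min\big\{1,\ \delta(e^{\lambda_i(t-s)}-1)/\lambda_i\big\}.
\]
Taking $i=1$ and $\delta=2^{-k-2}N^{-k^3}$, we get $Z^1\ge e^{-2}$ on $[\frac34,1]$, because $N_k$ is large. Next, suppose that $Z^i\ge e^{-2}$ on $[s,1]$ for all $i\le8^{-j-1}N$, where $8^{j+1}\le N$. We may then take $\delta=e^{-2}8^{-j-1}$, and the same bound follows on $[s+t_j,1]$ for all $i\le8^{-j}N$. By downward induction on $j$, $Z^i_1\ge e^{-2}$ for every $i$. Thus
\begin{equation}\label{c1}
\PP\big(\av{f(Z^i_1)}\ge e^{-2}\big)\ge\tfrac12e^{-C_0N},\qquad N=N_k .
\end{equation}

\emph{The sizes $N=N_k^2$.} Suppose that the $l$th term of $\Sigma$, with $l\le k$, is non-zero at some time. Then more than $2^{-l-5}N$ individuals each have more than $N/(8N_l)$ labels within distance $N_l^{-2}$ of their own. Divide $[0,1]$ into $N_l^2$ equal cells. These individuals occupy at most $24N_l$ cells. The probability of this is at most
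\[
N_l^{48N_l}\,2^N(24/N_l)^{2^{-l-5}N}\le e^{-(C_0+1+l)N},
\]
because $N\ge N_l^2$ and $N_l$ is large. Moreover $\max_i\|X^i\|_\infty\le N$ outside an event of probability $CNe^{-N^2/C}$.

Off all these events, $\Sigma\le1/N_{k+1}$. Variation of constants and Gronwall's lemma, up to the first time some $Z^i$ reaches $1$, give $\max_iZ^i\le\exp(e^{2N})/N_{k+1}\le e^{-3}$. So for large $k$,
\begin{equation}\label{c2}
\PP\big(\av{f(Z^i_1)}>e^{-3}\big)\le2e^{-(C_0+1)N},\qquad N=N_k^2 .
\end{equation}

The event in (\ref{c1}) is defined by a closed subset of $\mathcal M$, which lies inside the open set defining the event in (\ref{c2}). A rate function would have infimum at most $C_0$ on the smaller set and at least $C_0+1$ on the larger one. This is impossible.
\end{proof}

Several questions remain. Vector fields satisfying H\"ormander's condition lie between Condition \ref{nondeg} and the example. For them the corrections would have to be made along brackets, at a higher cost. We have also not treated unbounded coefficients, or Gaussian preferences other than fractional Brownian motion. Proposition \ref{linear} is deterministic, so it is available for the latter problem.

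\end{document}
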